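\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem 0.1}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\frX}{{\mathfrak X}}

\begin{document}
\title[Projectivity of the space of unramified maps]{The moduli space of stable unramified maps is projective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
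Kim, Kresch and Oh compactified the space of maps with prescribed ramification from curves to a smooth projective variety $X$ by allowing Fulton--MacPherson degenerations of the target. We prove that the coarse moduli space of their compactification is a projective scheme, for every $X$, genus, curve class and ramification profile. The polarization comes from the space of stable maps to $\mathbb{P}(T_X)$, corrected by a small boundary term.
\end{abstract}

\maketitle

Let $X$ be a smooth projective variety of dimension $r\geq 1$. A \emph{Fulton--MacPherson space}, or \emph{FM space}, is a variety $\pi:W\to X$ obtained from $X$ by finitely many steps of the following kind: blow up a smooth point, and glue a copy of $\bbP^r$ to the exceptional divisor along a hyperplane \cite{FM}. The new components of $W$ are called \emph{screens}. An \emph{end} screen is one on which no point has been blown up, and a \emph{ruled} screen is one on which exactly one point has been blown up.

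Fix a genus $g$, a curve class $\beta\neq 0$ and positive integers $\mu=(\mu_1,\dots,\mu_n)$, with $n\geq 0$. Following Kim, Kresch and Oh \cite{KKO}, a \emph{stable $\mu$-ramified map} is a morphism $f:(C,p_1,\dots,p_n)\to W$ from a connected, nodal, $n$-pointed curve of genus $g$ to an FM space, with $(\pi f)_*[C]=\beta$, such that:
\begin{itemize}
\item The preimage of the singular locus of $W$ is the set of nodes of $C$.
\item The two branches at a node $q$ map to different components of $W$, and meet the singular locus with the same contact order $m_q$.
\item On the smooth locus of $C$, the map $f$ has ramification index $\mu_i$ at $p_i$ and is unramified elsewhere. The points $f(p_i)$ are distinct.
\item Each end screen contains the images of two markings, or the image of a component which is not a line.
\item Each ruled screen contains the image of a marking, or the image of a component which is not a fiber of the ruling.
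\end{itemize}

When all $\mu_i=1$ these are the \emph{stable unramified maps}. The main theorem of \cite{KKO} is that stable $\mu$-ramified maps form a proper Deligne--Mumford stack $\calU=\overline{\calU}_{g,\mu}(X,\beta)$. This stack is the basis of one of the theories of curve counting surveyed in \cite{PT}, and Nesterov \cite{N} has related its invariants to Gromov--Witten and Gopakumar--Vafa invariants. Unramified maps also appear in the study of Torelli cycles \cite{C} and in the birational geometry of $\overline{M}_{0,7}$ \cite{Mo}.

By \cite{KM}, the stack $\calU$ has a coarse moduli space $U$, which is a proper algebraic space. The Fulton--MacPherson configuration spaces and the Kontsevich spaces, from which the construction grew, are projective \cite{FM,FP}. When $X$ is a curve, the points of $U$ are admissible covers in the sense of \cite{HM}, and projectivity comes from the finite branch map. In higher dimension there is no branch map, and as far as we know it has remained open whether $U$ is projective in general. We prove that it is.

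Taking tangent directions lifts $\pi f$ to a map $C\to\bbP(T_X)$. This gives a morphism $\psi:U\to M$, where $M$ is a projective coarse moduli space of stable maps to $\bbP(T_X)$. Each connected component $e$ of the singular locus of $W$ corresponds to a local branch of the boundary of $\calU$, and cuts off a subcurve of $C$. We attach three integers to it: the sum $m(e)$ of the contact orders along $e$, the number $\nu(e)$ of markings on the subcurve, and a degree $w(e)$ of the subcurve. Any integer polynomial $E$ in $m,\nu,w$ then defines a boundary line bundle $\calO(E)$ on $\calU$.

\begin{main}
For all $X$, $g$, $\beta$ and $\mu$, the coarse moduli space $U$ is a projective scheme. More precisely, there are positive integers $N_2,N_3,N_4$ with the following property. Put
\[
E=N_2\,(w^3-\nu)+(N_3\,m+N_4\,m^2)(w^2-\nu).
\]
If $\calL$ is ample on $M$, then $\psi^*\calL(-\epsilon E)$ is ample on $U$ for all sufficiently small rational $\epsilon>0$.
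\end{main}

The theorem concerns $U$ with its full scheme structure. We do not assume that it is reduced or irreducible, or that maps from smooth curves are dense in it.

The difficulty is that $\psi$ forgets three kinds of moduli. It forgets the relative position of different pieces of the curve inside one screen. It forgets the position of the lines which appear when a smooth branch of the curve passes through a blown-up point. Finally, it forgets the relative scale of several such lines in a ruled screen. The three terms of $E$ detect these in turn. We show that each term is numerically semiample, after passing to a cover, wherever the preceding ones are trivial.

The proof uses several earlier ideas. Screens are measured by triples of points, as in \cite{FM}. Curves are rigidified by hyperplane sections, as in \cite{FP}. Ampleness is checked numerically on an algebraic space, as in Koll\'ar's work \cite{Ko}. The closest result of a similar kind known to us is the projectivity of the space of multi-scale differentials, which Chen, Costantini and M\"oller \cite{CCM} prove by constructing a relatively ample boundary class.

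Section 1 describes FM spaces in coordinates and constructs $\psi$ and the boundary line bundles. Section 2 studies these line bundles on the fibers of $\psi$. Theorem 0.1 is proved in Section 3. In Section 4 we deduce that $\calU$ is a global quotient which embeds in a smooth stack, and we construct GIT quotients of $U$. The ground field is $\bbC$, and $\bbP(\,\cdot\,)$ denotes the space of lines.

\section{Preliminaries}

\subsection{Fulton--MacPherson Spaces}
The components of an FM space $W$ are the vertices of a tree. Its \emph{root} is the strict transform of $X$, which we picture at the top. Its \emph{edges} are the connected components of the singular locus.

A screen $v$ lies over a point $x\in X$. It is the blow-up of $\bbP(T_xX\oplus\bbC)$ at finitely many points of the affine space $T_xX$, which we call its \emph{centers}. It has one upper edge, the hyperplane at infinity, and one lower edge for each center. All of these edges are canonically $\bbP(T_xX)$, and the components of $W$ are glued by the identity of $\bbP(T_xX)$. The affine coordinate on a screen is well defined up to translation and scaling.

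For an edge $e$, let $W_e$ be the union of the screens below $e$. Points and components of $W_e$ are said to be \emph{beyond} $e$. If $e$ is the upper edge of $v$, then contracting all lower screens gives a map
\[
y_v:W_e\setminus e\to T_xX.
\]
We call $y_v(a)$ the \emph{position} of $a$ in $v$. For the root we put $y_v=\pi$. The \emph{meet} of some components is the lowest component which is above or equal to each of them. The meet of some smooth points is the meet of the components containing them.

Recall from \cite{FM} that the configuration space $X[l]$ is smooth, with simple normal crossings boundary $\bigcup D_I$ indexed by the subsets $I\subset\{1,\dots,l\}$ with $|I|\geq2$. Write $x_i:X[l]\to X$ for the projections. The universal family $X[l]^+\to X[l]$ is flat. It is obtained from $X[l]\times X$ by blowing up the $D_I$, embedded by the graph of $x_i$ for $i\in I$, in order of decreasing $|I|$. The edges of a fiber correspond to the divisors $D_I$ through the base point, and we write $D_e$ for the divisor of $e$ and $t_e$ for a local equation. The preimage of $D_e$ is $B_e+B'_e$, where $B_e$ is the part beyond $e$.

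The charts of these blow-ups give the following coordinates. Let $e_1,\dots,e_k$ be the edges leading from the root to a screen $v$ over $x$, and put $t_j=t_{e_j}$. Let $\zeta$ be a system of \'etale coordinates on $X$ at $x$, and let $i$ belong to the index set of $e_k$. Near any point of $W_{e_k}\setminus e_k$ we have
\begin{equation}\label{e:screen}
\zeta\circ\pi-\zeta(x_i)=t_1\cdots t_k\, y,
\end{equation}
where $y$ is regular and restricts to $y_v$ on the fiber. At points of $v$ which are smooth in $W$, it is a system of relative coordinates. Near a point of $e_k$, after a linear change of $\zeta$, there are coordinates $z,z'$ and $u=(u_2,\dots,u_r)$ with
\begin{equation}\label{e:edge}
zz'=t_k,\qquad y=(1,u)/z',\qquad \zeta\circ\pi-\zeta(x_i)=t_1\cdots t_{k-1}\,z\,(1,u).
\end{equation}
Here $z$ and $z'$ are local equations of $B_{e_k}$ and $B'_{e_k}$.

A family of FM spaces $\calW\to T$ is by definition \'etale locally a pullback of some $X[l]^+$.

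\begin{theorem}\cite[\S2]{KKO}\label{t:stack}
Families of FM spaces form an algebraic stack $\frX$, and the morphisms $X[l]\to\frX$ are smooth.
\end{theorem}

Our constructions on $X[l]^+$ and its fiber powers will be determined by their restrictions to the dense open set where the fiber is $X$. By Theorem \ref{t:stack} they descend to $\frX$, and so they make sense for every family.

A family of stable $\mu$-ramified maps $f:\calC\to\calW$ over $T$ is required in \cite{KKO} to satisfy the conditions at the markings and nodes scheme theoretically. The ideal of the section $f(p_i)$ pulls back to the $\mu_i$-th power of the ideal of $p_i$. At a node $q$, with complete local ring $\widehat{\calO}_T[[\sigma,\sigma']]/(\sigma\sigma'-s)$, one has
\begin{equation}\label{e:node}
f^*z=\kappa\,\sigma^{m_q},\qquad f^*z'=\kappa'\,(\sigma')^{m_q}
\end{equation}
for units $\kappa,\kappa'$ with $\kappa\kappa'\in\widehat{\calO}_T$.

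\subsection{Edge Functions}
Let $\calW\to T$ be a family of FM spaces. For $t$ in a small \'etale neighborhood of $t_0$, the edges of $W_t$ are identified with the edges $e$ of $W_{t_0}$ for which $t_e$ vanishes at $t$.

\begin{definition}
An \emph{edge function} $\alpha$ assigns an integer to every edge of every fiber, and is locally constant under these identifications.
\end{definition}

An edge function defines line bundles $\calO_T(\alpha)$ on $T$ and $\calO(\alpha B)$ on $\calW$. Near $t_0$ they are the pullbacks of
\[
\calO\Big(\sum_e\alpha(e)D_e\Big)\quad\text{and}\quad\calO\Big(\sum_e\alpha(e)B_e\Big),
\]
where $e$ runs over the edges of $W_{t_0}$. These glue, because the factors belonging to $e$ are canonically trivial where $t_e\neq0$. In the language of log structures, $\alpha$ is a section of the groupified characteristic sheaf pulled back from the boundary of $\frX$, and $\calO_T(\alpha)$ is the associated line bundle. Note that $t_e$ is allowed to vanish identically on $T$.

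For example, if $a$ is a section of the smooth locus of $\calW$, then the indicator of the edges beyond which $a$ lies is an edge function $\chi_a$. We write $\chi_{ab}=\chi_a\chi_b$ and $\chi_{abc}=\chi_a\chi_b\chi_c$.

\subsection{Triples of Points}
Let $Y$ be the blow-up of $X^3$ along the small diagonal, with exceptional divisor $F$. The fiber of $F$ over $x$ is $\bbP((T_xX)^3/T_xX)$. Fix a very ample line bundle $H$ on $X$ such that $(H\boxtimes H\boxtimes H)(-F)$ is very ample on $Y$. Let $V$ be its space of sections, so that $Y\subset\bbP(V^*)$.

Suppose three points of $W$ have positions in a component $v$, and that these positions are not all equal. The triple of positions then defines a point
\[
[a_1,a_2,a_3]_v\in Y.
\]
It lies outside $F$ if $v$ is the root, and in $F$ if $v$ is a screen. If the $a_i$ are smooth points, not all equal, and $v$ is their meet, then $[a_1,a_2,a_3]_v$ is defined. Indeed, a common position would have to be a center, and then the meet would be lower than $v$.

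\begin{lemma}\label{l:three}
Let $a_1,a_2,a_3$ be sections of $\calW\to T$. For each $t$ let $v(t)$ be a component of $W_t$ in which all three have positions. Assume that the indicator $\chi$ of the edges above $v(t)$ is an edge function. Then there is a linear map
\[
V\to H^0\Big(T,\ \calO_T(-\chi)\otimes\bigotimes_{i=1}^3(\pi a_i)^*H\Big),\qquad\xi\mapsto s_\xi.
\]
The $s_\xi$ all vanish at $t$ if and only if the three positions in $v(t)$ are equal. Otherwise their values at $t$ define the point $[a_1,a_2,a_3]_{v(t)}$.
\end{lemma}
\begin{proof}
Work near a point $t$, on the third fiber power of $X[l]^+$. If $v(t)$ is the root, take the pullback of $\xi$. Otherwise let $e_1,\dots,e_k$ lead to $v(t)$. Near $(x,x,x)$, the ideal of the small diagonal is generated by differences of the coordinates $\zeta$. By \eqref{e:screen}, the pullback of $\xi$ is therefore divisible by $t_1\cdots t_k$. On the fiber, the quotient is the differential of $\xi$ evaluated on the triple of positions. The quotient is unique by flatness, so these local sections glue. Pull them back by $(a_1,a_2,a_3)$.
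\end{proof}

\begin{lemma}\label{l:two}
Let $b,c$ be disjoint sections of the smooth locus of $\calW\to T$, with $\pi b$ and $\pi c$ constant. There is a morphism $\rho_{bc}:\calW\to\bbP(V^*)$ with
\[
\rho_{bc}^*\calO(1)\cong\pi^*H\otimes\calO(-\chi_{bc}B),
\]
which is given on each fiber as follows.
\begin{enumerate}
\item On an edge $e=\bbP(T_xX)$ with $\chi_{bc}(e)=1$, it sends $[\tau]$ to $[\tau,0,0]\in F$.
\item It sends any other point $a$ to $[a,b,c]_v$, where $v$ is the lowest component in which $a$, $b$ and $c$ all have positions.
\end{enumerate}
In particular, $\rho_{bc}$ is constant on $W_e$ when $\chi_{bc}(e)=0$.
\end{lemma}
\begin{proof}
On the third fiber power of $X[l]^+$, we divide the pullback of $\xi\in V$ by a local equation of $\sum\chi_{bc}(e)B_e$ in the first factor. We must check that the quotients are regular and have no common zero at $(a,b,c)$. Define $v$ as in (2), and let $e_1,\dots,e_k$ lead to $v$.

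In case (2) the local equation is $t_1\cdots t_k$, and we argue as in Lemma \ref{l:three}. The three positions are not all equal. For either $v$ is the meet of $b$ and $c$, so that their positions differ, or $b$ and $c$ lie beyond a lower edge of $v$ and $a$ does not.

In case (1) the point $a$ lies on a lower edge $e_{k+1}$ of $v$, and the local equation is $t_1\cdots t_kz$. Divide the coordinates $\zeta\circ\pi-\zeta(x_i)$ of the three points by it. By \eqref{e:screen} and \eqref{e:edge}, we obtain $(1,u)$, $z'y(b)$ and $z'y(c)$. On the edge $z'=0$, so the quotient is the differential of $\xi$ evaluated on $((1,u),0,0)$.
\end{proof}

\subsection{The Gauss Map}
By \eqref{e:screen}, on the smooth locus of $X[l]^+\to X[l]$ the relative differential of $\pi$ is $t_1\cdots t_k$ times an isomorphism. So on the smooth locus of any family we have a canonical identification $\bbP(T_{\calW/T})=\pi^*\bbP(T_X)$. Away from the nodes and markings, the tangent line of $f$ now gives a morphism to $\bbP(T_X)$ lifting $\pi f$. Tangent directions are also considered in \cite{KKO}; we include the statement that we need.

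\begin{lemma}\label{l:gauss}
This morphism extends uniquely to $\gamma:\calC\to\bbP(T_X)$. If $q$ is a node of a fiber, lying over an edge $e=\bbP(T_xX)$, then $\gamma(q)=f(q)$.
\end{lemma}
\begin{proof}
The complement of the nodes and markings is schematically dense, so the extension is unique and its existence is a local question.

At $p_i$, with local equation $\sigma$, we can write $f-f(p_i)=\sigma^{\mu_i}h$ in relative coordinates, where the vector $h$ does not vanish along $p_i$. Then $\gamma=[\mu_ih+\sigma\,\partial h/\partial\sigma]$ is the extension.

Near a node, the forms $f^*(dz/z)$ and $-f^*(dz'/z')$ define a section $\eta$ of $\omega_{\calC/T}$ on the smooth locus. After completion, \eqref{e:node} gives $\eta=m_q\,d\sigma/\sigma+d\kappa/\kappa$. The differential of a regular function vanishes at the node as a section of $\omega_{\calC/T}$. Hence, by faithful flatness, $\eta$ extends to a generator of $\omega_{\calC/T}$. By \eqref{e:edge}, on both branches the tangent direction is
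\[
\big[(1,f^*u)+(0,\,d(f^*u)/\eta)\big].
\]
This is regular at $q$, with value $[1,u(f(q))]$.
\end{proof}

Stabilization \cite{BM} turns $(C,p_1,\dots,p_n,\gamma)$ into a stable map $\bar C\to\bbP(T_X)$, which we also call $\gamma$. As $\calU$ is of finite type, only finitely many curve classes occur. Let $M$ be the disjoint union of the corresponding coarse spaces of stable maps. It is a projective scheme \cite{FP}, and we have obtained the morphism
\[
\psi:U\to M.
\]

Call a component of $C$ \emph{stable} if it is not contracted in $\bar C$. Every component mapping to the root is stable, since $\pi f$ is not constant on it. On an unstable component $\gamma$ is constant. So \emph{an unstable component maps onto the strict transform of a line in a screen.}

\subsection{Weights}
Fix a very ample line bundle $A$ on $\bbP(T_X)$.

\begin{definition}
A \emph{site} is a stable component or a marking. A marking has \emph{weight} $1$. The weight of a stable component is the degree on it of the ample line bundle $\omega_{\bar C}(\sum p_i)\otimes\gamma^*A^{3}$. An ordered pair or triple of sites is \emph{admissible} unless all of its entries are one and the same marking.
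\end{definition}

Each site is mapped into a well defined component of $W$, so we can speak of sites beyond an edge and of the meet of several sites. Let $C_e$ be the union of the components of $C$ mapped into $W_e$, and put
\begin{align*}
m(e)&=\text{the sum of the contact orders $m_q$ of the nodes over $e$},\\
\nu(e)&=\text{the number of markings on $C_e$},\\
w(e)&=\text{the total weight of the sites beyond $e$}.
\end{align*}
These are edge functions on $\calU$. Indeed, by \eqref{e:node} a node over $e$ persists, with the same contact order, exactly where $e$ does. Over the reduced locus where $e$ persists, the curves $C_e$ therefore form a flat family, and the degree of a line bundle on them is locally constant.

If we count each tuple with the product of the weights of its entries, then
\begin{equation}\label{e:count}
w(e)^k-\nu(e)=\text{the number of admissible $k$-tuples beyond $e$}\qquad(k=2,3).
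\end{equation}

By a \emph{tail} we mean a one-dimensional fiber of $C\to\bar C$ over a smooth unmarked point.

\begin{lemma}\label{l:basic}
Let $f:C\to W$ be a stable $\mu$-ramified map.
\begin{enumerate}
\item There is an admissible pair of sites beyond every edge.
\item If a tail is attached to a stable component mapping to $v$, then the tail is mapped into $W_e$ for some lower edge $e$ of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Beyond any edge there is an end screen. It contains either two markings, or a component $K$ whose image is not a line. In the second case $K$ is stable and $(K,K)$ is admissible. This proves (1).

All components of a tail map to screens. Choose one whose screen is closest to the root. Its image meets the upper edge $e$ of that screen. So it has a node whose other branch lies higher, and that branch does not belong to the tail. This node must be the point of attachment. Thus $e$ is a lower edge of $v$. The tail is connected and has no component higher than the chosen one, so it maps into $W_e$.
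\end{proof}

\section{Calculations on the Fibers of $\psi$}

Fix an ample line bundle $\calL$ on $M$, and define four line bundles on $\calU$:
\begin{align*}
\calL_1&=\psi^*\calL, & \calL_2&=\calO\big(-(w^3-\nu)\big),\\
\calL_3&=\calO\big(-m(w^2-\nu)\big), & \calL_4&=\calO\big(-m^2(w^2-\nu)\big).
\end{align*}
Throughout this section $T$ is a smooth connected projective variety with a morphism to $\calU$. We write $f:\calC\to\calW$ for the family and $f_t:C_t\to W_t$ for its members. We say that $T$ is \emph{$i$-null} if $\calL_1,\dots,\calL_i$ are numerically trivial on it. A \emph{cover} of $T$ is a surjective morphism to $T$ from another smooth connected projective variety. We will prove the following.

\begin{theorem}\label{t:null}
If $1\leq i\leq 4$ and $T$ is $(i-1)$-null, then on some cover of $T$ the line bundle $\calL_i$ is numerically equivalent to a semiample one. If $T$ is $4$-null, then its image in $U$ is a point.
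\end{theorem}

The case $i=1$ is clear, so assume from now on that $T$ is $1$-null. Then $T$ maps to a point of $M$. The scheme of isomorphisms from the family of stable maps to one of its members is finite and surjective over $T$. After passing to a cover, we may therefore assume that the stabilization is a constant family
\[
\calC\to\bar C\times T,\qquad\gamma:\bar C\to\bbP(T_X).
\]
The sites and their weights are now independent of $t$. For a site $s$, let $\chi_s$ be the indicator of the edges beyond which it lies. Locally on $T$ this equals $\chi_a$ for a section $a$ of the smooth locus, so it is an edge function.

\subsection{Positions of the Sites}
A \emph{point} of a site is the marking itself if the site is a marking. If the site is a component, it is any point of that component which is smooth and unmarked in $\bar C$.

Let $a$ be a point of a site which $f_t$ maps to $v$. By Lemma \ref{l:basic}(2), all points of $C_t$ over $a$ have the same position in $v$, even if a tail is attached at $a$. (For a marking we use only the marked point of $C_t$.) So $a$ has a well defined position in $v$ and in every component above $v$. For points $a_1,a_2,a_3$ of three sites, we write
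\[
\langle a_1,a_2,a_3\rangle_t\in Y
\]
for the point given by their positions in the meet of the three sites. It is undefined when these positions coincide.

\begin{proposition}\label{p:two}
The line bundle $\calL_2$ is globally generated on $T$. If $T$ is $2$-null and $a_1,a_2,a_3$ are points of an admissible triple of sites, then $\langle a_1,a_2,a_3\rangle_t$ is either undefined for all $t$, or defined for all $t$ and independent of $t$.
\end{proposition}
\begin{proof}
Let $(s_1,s_2,s_3)$ be admissible, and put $\Lambda=\calO_T(-\chi_{s_1}\chi_{s_2}\chi_{s_3})$. By \eqref{e:count}, $\calL_2$ is a tensor product of positive powers of these line bundles. We claim that each $\Lambda$ is globally generated.

Let $t_0\in T$. The markings have distinct images and $f_{t_0}$ is finite. So we can choose points $a_i$ of $s_i$, at which $C_{t_0}$ has no tails, whose images in $W_{t_0}$ are not all equal. They lift to sections of $\calC$ near $t_0$, and hence to sections over a birational cover $T'\to T$. The maps $\pi f(a_i)$ are constant. Lemma \ref{l:three}, with $v(t)$ the meet of the sites, gives sections of the pullback of $\Lambda$ which do not all vanish over $t_0$. They descend to $T$ because $T$ is normal. This proves the claim.

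If $\calL_2$ is numerically trivial, then each $\Lambda$ is numerically trivial and globally generated, hence trivial. Arbitrary points $a_i$ lift to sections of $\calC$ over some cover. There the sections $s_\xi$ of Lemma \ref{l:three} are constant functions, which gives the second statement.
\end{proof}

Assume from now on that $T$ is $2$-null, and drop $t$ from the notation $\langle a_1,a_2,a_3\rangle_t$.

\begin{lemma}\label{l:Z}
There is a finite set $Z\subset\bar C$ which contains the images of all nodes and markings of all the curves $C_t$.
\end{lemma}
\begin{proof}
We only need to show that tails are attached at finitely many points of $\bar C$. Fix $t_0$. On each site $s$ choose a point $a_s$ at which $C_{t_0}$ has no tail. For a stable component $K$, let $Z_{K,s}$ be the set of points $a$ of $K$ such that $\langle a,a,a_s\rangle$ is undefined. This set is finite. Indeed, computing at $t_0$, each of its points either carries a tail or has the same image in $W_{t_0}$ as $a_s$.

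Suppose that $C_t$ has a tail at $a\in K$, and let $K$ map to $v$. By Lemma \ref{l:basic}, the position of $a$ in $v$ is the center of a lower edge, and some site $s$ lies beyond that edge. The meet of $K,K,s$ is $v$, and $a$ and $a_s$ have the same position there. Hence $a\in Z_{K,s}$.
\end{proof}

The markings and the points of $\bar C\setminus Z$ give sections of the smooth locus of $\calC$ over all of $T$. We use the same letters for their images in $\calW$. For each admissible pair of sites, choose two such points $b,c$, one on each site, with different images in one fiber $W_{t_0}$. Then $\langle b,c,c\rangle$ is defined, so $b$ and $c$ are disjoint sections of $\calW$. We call these finitely many pairs the \emph{base pairs}. By \eqref{e:count},
\begin{equation}\label{e:pairs}
w^2-\nu=\sum_{(b,c)}k_{bc}\,\chi_{bc}
\end{equation}
for positive integers $k_{bc}$, where the sum is over all base pairs. Each base pair has a morphism $\rho_{bc}$ as in Lemma \ref{l:two}.

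\begin{lemma}\label{l:Sigma}
For each base pair there is a finite set $\Sigma_{bc}\subset Y$ which contains, for all $t$, the images under $\rho_{bc}f_t$ of the nodes, the markings and the point $b$, as well as the points $\rho_{bc}(W_e)$ for the edges $e$ of $W_t$ with $\chi_{bc}(e)=0$.
\end{lemma}
\begin{proof}
On each site $s$ choose a point $a_s$ which is a marking or lies outside $Z$. Its image is $\langle a_s,b,c\rangle$, and the image of $b$ is $\langle b,b,c\rangle$. These do not depend on $t$. If $\chi_{bc}(e)=0$, then $\rho_{bc}$ is constant on $W_e$, and $W_e$ contains some $a_s$. This also accounts for the nodes over such edges. If $q$ is a node over an edge with $\chi_{bc}(e)=1$, then by Lemmas \ref{l:two} and \ref{l:gauss} its image is determined by $\gamma(q)$, which lies in the finite set $\gamma(Z)$.
\end{proof}

\subsection{Positions of the Lines}
For a base pair, let
\[
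\calM_{bc}=(\rho_{bc}f)^*\calO(1)=f^*\big(\pi^*H\otimes\calO(-\chi_{bc}B)\big).
\]
This is a globally generated line bundle on $\calC$. On a fiber, $f^*\calO(B_{e'})$ has total degree $m(e')$ on the components mapping to the upper end of $e'$, total degree $-m(e')$ on those mapping to the lower end, and degree zero on all others. So its degree on $C_e$ is $-m(e)$ if $e'=e$, and zero otherwise. As $\pi f$ is constant on $C_e$, we get
\begin{equation}\label{e:degree}
\deg\big(\calM_{bc}|_{C_e}\big)=m(e)\chi_{bc}(e).
\end{equation}

We need one intersection number.

\begin{lemma}\label{l:intersect}
Let $f:\calC\to\calW$ be any family of stable $\mu$-ramified maps over a smooth projective curve $S$. Let $\alpha$ be an edge function, let $\calN$ be a line bundle on $\calC$, and put $d(e)=\deg(\calN|_{C_e})$. Then
\[
\calN\cdot f^*\calO(\alpha B)=\deg\calO_S(\alpha d).
\]
\end{lemma}
\begin{proof}
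Both sides are additive in $\alpha$, and a finite base change multiplies both by its degree. Each $t_e$ either has an isolated zero or vanishes identically. So after a base change it is enough to treat two cases.

Suppose first that $\alpha$ is the indicator of a single edge $e$ in a single fiber. Then $\deg\calO_S(\alpha)$ is the order of vanishing $k$ of $t_e$. The Cartier divisor $f^*B_e$ has cycle $k[C_e]$, and the formula follows.

Suppose next that $\alpha$ is the indicator of one edge $e$ in every fiber, and that the nodes over it form sections $q$. The surface $\calC$ is the union of the family $\calC''$ of the curves $C_e$ and a complementary family $\calC'$, which meet along these sections. Since $B_e+B'_e$ is the pullback of $D_e$, equation \eqref{e:node} gives
\[
f^*\calO(\alpha B)|_{\calC'}=\calO\Big(\sum m_q\,q\Big),\qquad
f^*\calO(\alpha B)|_{\calC''}=\calO\Big(-\sum m_q\,q\Big)\otimes\calO_S(\alpha).
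\]
Intersect with $\calN$ and add. The terms $m_q\deg(q^*\calN)$ cancel, leaving $d(e)\deg\calO_S(\alpha)$.
\end{proof}

\begin{proposition}\label{p:three}
On $T$, the line bundle $\calL_3$ is numerically equivalent to a globally generated one. If $T$ is $3$-null, then for each base pair the curve $\Gamma_{bc}=\rho_{bc}f_t(C_t)$ is independent of $t$.
\end{proposition}
\begin{proof}
Let $\Theta_{bc}$ be the divisor class on $T$ obtained by pushing forward $c_1(\calM_{bc})^2\cap[\calC]$. Two general sections of $\calM_{bc}$ cut out an effective cycle of codimension two which misses any given fiber. Hence $\Theta_{bc}$ is base point free.

We compute its degree on a smooth projective curve $S\to T$. Write $h=(\pi f)^*H$. On the surface $\calC_S$ we have $h^2=0$, because $\pi f$ factors through $\bar C$. Also $h\cdot f^*\calO(\chi_{bc}B)=0$ by Lemma \ref{l:intersect}. Thus $h\cdot\calM_{bc}=0$. Using Lemma \ref{l:intersect} again, together with \eqref{e:degree}, we find
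\[
\Theta_{bc}\cdot S=\calM_{bc}^2=-\calM_{bc}\cdot f^*\calO(\chi_{bc}B)=\deg\calO_S(-m\chi_{bc}).
\]
By \eqref{e:pairs}, $\calL_3$ is numerically equivalent to $\sum k_{bc}\Theta_{bc}$. This is the first statement.

If $\calL_3$ is numerically trivial, then so is each $\Theta_{bc}$. So $\calM_{bc}^2=0$ on $\calC_S$, and every irreducible component of $\calC_S$ has image of dimension at most one under $\rho_{bc}f$. Consider the components whose fibers over $S$ have positive degree. There is at least one, since $\pi f$ is not constant on $C_t$. Every fiber of such a component maps onto the image of that component. Let $\Gamma$ be the union of these images. For each $t\in S$, the set $\rho_{bc}f_t(C_t)$ is the union of $\Gamma$ and finitely many points. It is connected, so it equals $\Gamma$. Finally, any two points of $T$ lie on an irreducible curve.
\end{proof}

\subsection{Scales in the Ruled Screens}
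Assume from now on that $T$ is $3$-null. For each base pair choose a hyperplane in $\bbP(V^*)$ which misses $\Sigma_{bc}$ and meets $\Gamma_{bc}$ in a finite set. Its preimage in $\calC$ contains no node of a fiber. It contains no component of a fiber either, since a component contracted by $\rho_{bc}f_t$ contains a node. So the preimage is a relative effective Cartier divisor in the smooth locus. After passing to a cover, we can write it as a sum of sections
\[
o_1+\dots+o_d,
\]
possibly with repetitions. By \eqref{e:degree},
\begin{equation}\label{e:sections}
\sum_j\chi_{o_j}=m\chi_{bc}.
\end{equation}
Each $\rho_{bc}f(o_j)$ takes finitely many values, so it is constant. In particular $\pi f(o_j)$ is constant. The sections $o_j$ and $b$ have disjoint images in $\calW$, because $\rho_{bc}(b)\in\Sigma_{bc}$. So $[o_j,o_k,b]_v$, taken in the meet $v$ of the three points, is defined for all $t$.

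\begin{proposition}\label{p:four}
The line bundle $\calL_4$ is globally generated on $T$. If $T$ is $4$-null, then the points $[o_j,o_k,b]_v$ are independent of $t$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:three}, these points define a morphism $T\to\bbP(V^*)$ which pulls $\calO(1)$ back to $\calO_T(-\chi_{o_jo_kb})$. By \eqref{e:sections},
\[
\sum_{j,k}\chi_{o_jo_kb}=m^2\chi_{bc}.
\]
By \eqref{e:pairs}, $\calL_4$ is a tensor product of positive powers of these globally generated line bundles. If it is numerically trivial, then all of the morphisms are constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:null}]
The first statement is contained in Propositions \ref{p:two}, \ref{p:three} and \ref{p:four}. Let $T$ be $4$-null. Its image in $U$ is closed and irreducible, so it is enough to show that the maps $f_t$ fall into countably many isomorphism classes.

The \emph{picture} of a component $v$ of $W_t$ consists of its centers, the positions of the markings on it, and the images of the components of $C_t$ mapping to it. For the root, these are subsets of $X$. For a screen, we record the point $x$ and regard them as subsets of $T_xX$, up to a common translation and scaling. We claim that only finitely many pictures occur as $t$ and $v$ vary.

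\begin{itemize}
\item CASE 1 ($v$ is the root). The curve and the markings are determined by the fixed map $\bar C\to X$. By Lemma \ref{l:basic}(1), each center is the image of a marking or of a component of $\bar C$ contracted in $X$. So there are finitely many pictures, and all screens lie over a fixed finite subset of $X$.

\item CASE 2 ($v$ is a screen, and is the meet of a base pair $(b,c)$). The direction of $y_v(c)-y_v(b)$ is determined by $\langle b,c,c\rangle$. So we can normalize the coordinate so that $y_v(b)=0$ and $y_v(c)=\tau$, where $\tau\neq0$ is independent of $t$. Then $\rho_{bc}$ sends a point with position $y$ to $[y,0,\tau]$, and this is an injective function of $y$. It carries the centers and markings into $\Sigma_{bc}$ and the curve into $\Gamma_{bc}$. There are finitely many pictures with this property.

\item CASE 3 ($v$ is any other screen). No stable component $K$ maps to $v$, since $v$ would be the meet of $(K,K)$. Hence the curve in $v$ is a union of lines. By Lemma \ref{l:basic}(1), the number of centers plus the number of markings on $v$ is at most one. The stability condition on end screens now shows that $v$ has one center and no marking. Put the center at the origin, and choose a base pair $(b,c)$ beyond the lower edge.

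The direction of each line is the value of $\gamma$ at a node, so it lies in $\gamma(Z)$. This leaves finitely many possibilities for the lines through the origin. On $v$, the map $\rho_{bc}$ is $y\mapsto[y,0,0]$, which is projection from the origin. So $\calM_{bc}$ has positive degree on any component whose line misses the origin, and such a component contains one of the points $o_j$. The points $[o_j,o_k,b]_v$ determine the positions of all the $o_j$ lying on $v$, up to a common scalar. A line is determined by its direction and one point, so again there are finitely many pictures.
\end{itemize}

This proves the claim. Translations and scalings of screens induce the identity of $\bbP(T_xX)$ on every edge, so they glue to isomorphisms of FM spaces over $X$. There are countably many ways to assemble a finite tree from finitely many pictures. Hence the data $(W_t,f_t(C_t),f_t(p_1),\dots,f_t(p_n))$ fall into countably many isomorphism classes.

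Fix one of these. Each component of $C_t$ is smooth, and is a finite cover of the normalization of its image. The cover is unramified outside the finitely many points lying over the edges and the $f_t(p_i)$. There are countably many such covers. Given the covers, there are finitely many ways to glue them and to place the markings. This completes the proof.
\end{proof}

\section{The Ample Line Bundle}

We do not yet know that $U$ is a scheme, so we need the following form of the Nakai--Moishezon criterion.

\begin{theorem}\cite[Theorem 3.11]{Ko}
A line bundle $L$ on a proper algebraic space is ample if and only if $L^{\dim Z}\cdot Z>0$ for every integral closed subspace $Z$. In that case the space is a projective scheme.
\end{theorem}

Thus ampleness is a numerical property, and can be tested after a finite surjective morphism. We also use two standard facts about a proper morphism from an algebraic space to a projective scheme \cite{St}. The set of fibers on which a line bundle is ample is open. If the line bundle is ample on all fibers, then it becomes ample after adding a large multiple of the pullback of an ample class.

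The next lemma combines line bundles which are positive one after another. We write them additively.

\begin{lemma}\label{l:ample}
Let $L_1,\dots,L_k$ and $P$ be line bundles on a proper algebraic space $Q$. Call an integral closed subspace $i$-null if $L_1,\dots,L_i$ are numerically trivial on it. Assume:
\begin{enumerate}
\item For $1\leq i\leq k$, every $(i-1)$-null subspace is the image of a projective variety on which $L_i$ is numerically equivalent to a semiample line bundle.
\item $P$ is ample on every $k$-null subspace.
\end{enumerate}
Then $N_1L_1+\dots+N_kL_k+P$ is ample for some positive integers $N_i$.
\end{lemma}
\begin{proof}
Apply (1) with $i=1$ to each irreducible component of $Q$. We obtain a surjection $T\to Q$ from a disjoint union of projective varieties, and a morphism from $T$ to a projective scheme $R$, such that a positive multiple of $L_1$ is numerically the pullback of an ample class on $R$. The same relation holds on the image $Q'$ of $T$ in $Q\times R$. Therefore $Q'\to Q$ contracts no curve, and is finite and surjective. Both hypotheses pass to $Q'$, and it suffices to prove the conclusion there.

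So we may assume that there is a morphism $Q\to R$ with this property. An integral subspace is then $1$-null exactly when it lies in a fiber. If $k=1$, then $P$ is ample on all fibers and we are done.

Let $k>1$ and argue by induction. For $y\in R$, the inductive hypothesis applies to the fiber $Q_y$ and the line bundles $L_2,\dots,L_k,P$. So some combination $N_2L_2+\dots+N_kL_k+P$ is ample on $Q_y$, and hence on all fibers over a neighborhood of $y$. It follows that $N_kL_k+P$ is ample on every $(k-1)$-null subspace lying over this neighborhood. By (1), $L_k$ is nef on these subspaces, so this remains true when $N_k$ is increased.

Finitely many such neighborhoods cover $R$. Hence there is a single $N_k$ for which $P'=N_kL_k+P$ is ample on every $(k-1)$-null subspace of $Q$. Now apply the inductive hypothesis to $Q$ and $L_1,\dots,L_{k-1},P'$.
\end{proof}

\begin{main}
For all $X$, $g$, $\beta$ and $\mu$, the coarse moduli space $U$ is a projective scheme. There are positive integers $N_2,N_3,N_4$ such that, with
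\[
E=N_2\,(w^3-\nu)+(N_3\,m+N_4\,m^2)(w^2-\nu),
\]
the class $\psi^*\calL(-\epsilon E)$ is ample for every ample $\calL$ on $M$ and all sufficiently small rational $\epsilon>0$.
\end{main}
\begin{proof}
The stabilizers of $\calU$ are finite of bounded order, so a common positive power of $\calL_1,\dots,\calL_4$ descends to $U$. A Deligne--Mumford stack of finite type with finite stabilizers has a finite cover by a scheme \cite[Theorem 2.7]{EHKV}. By Chow's lemma and resolution of singularities, every integral closed subspace of $U$ is therefore the image of a smooth connected projective variety mapping to $\calU$.

The first part of Theorem \ref{t:null} now gives hypothesis (1) of Lemma \ref{l:ample}, with $k=4$. The second part says that $4$-null subspaces are points, which gives hypothesis (2) with $P=\calO_U$. So there are positive integers $N_i$ such that
\[
\calL_1^{N_1}\otimes\calL_2^{N_2}\otimes\calL_3^{N_3}\otimes\calL_4^{N_4}=\psi^*\calL^{N_1}(-E)
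\]
is an ample class on $U$. Thus $U$ is a projective scheme and $\calO(-E)$ is $\psi$-ample. The statement for an arbitrary ample $\calL$ follows.
\end{proof}

\section{Quotients}

We give two consequences of the theorem. The first concerns the stack $\calU$ itself, and uses the following results.

\begin{theorem}\cite[Lemma 2.12]{EHKV}, \cite[Corollary 5.4]{Kr}\label{t:kresch}
Let $\mathcal{S}$ be a proper Deligne--Mumford stack over $\bbC$. If $\mathcal{S}$ has a vector bundle on whose fibers all stabilizers act faithfully, then it is the quotient of an algebraic space by a linear algebraic group. If in addition its coarse space is projective, then it is a closed substack of a smooth proper Deligne--Mumford stack with projective coarse space.
\end{theorem}

\begin{corollary}
The universal FM space and the universal curve over $\calU$ carry relatively ample line bundles. The stack $\calU$ is a global quotient, and is a closed substack of a smooth proper Deligne--Mumford stack with projective coarse space.
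\end{corollary}
\begin{proof}
Put $\alpha=Nw^2+m$. We claim that for large $N$, every screen with upper edge $e$ and lower edges $e_j$ satisfies
\[
\alpha(e)>\sum_j\alpha(e_j).
\]
If the screen contains a site or has at least two centers, then $w(e)^2>\sum w(e_j)^2$. The claim follows in this case, since $m$ and the number of edges are bounded on $\calU$. Any other screen is ruled, has no marking and contains only lines. By stability one of these lines misses the center. So $w(e)=w(e_1)$ and $m(e)>m(e_1)$, and the claim holds again.

On a screen, $\calO(-\alpha B)$ is $\alpha(e)$ times the hyperplane class minus $\sum\alpha(e_j)e_j$. By the claim, this is a positive combination of the hyperplane class and the classes of the projections from the centers, so it is ample. Tensoring with a high power of $\pi^*H$ makes it ample on the root as well. As $f$ is finite, the pullback is relatively ample on the universal curve.

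The pushforward of a high power of this line bundle is a vector bundle on $\calU$. An automorphism acting trivially on a fiber of it acts trivially on $C$, and so fixes $f(C)$ pointwise. Every screen contains a component of $f(C)$, since $C$ is connected and meets the root and every end screen. The automorphism therefore acts on each screen by a translation and scaling which fixes a curve pointwise, so it is the identity. Now apply Theorem \ref{t:kresch} and Theorem 0.1.
\end{proof}

The second consequence is that GIT applies to $U$. We use a theorem of Hu, as Hu and Keel did for $\bbP^1[n]$ in \cite{HK}.

\begin{theorem}\cite{Hu}\label{t:hu}
Let a reductive group $G$ act on projective varieties $Q$ and $R$, and let $\varphi:Q\to R$ be equivariant. Let $L$ be an ample linearized line bundle on $R$ with $R^{ss}(L)=R^s(L)$, and let $P$ be a $\varphi$-ample linearized line bundle. For all large $N$, the stable and semistable loci of $\varphi^*L^N\otimes P$ are both equal to $\varphi^{-1}(R^s(L))$.
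\end{theorem}

\begin{corollary}
Let a connected reductive group $G$ act on $X$, and let $\calL$ be an ample linearized line bundle on $M$ with $M^{ss}(\calL)=M^s(\calL)$. For small rational $\epsilon>0$, put $\calL'=\psi^*\calL(-\epsilon E)$. Then
\[
U^{ss}(\calL')=U^s(\calL')=\psi^{-1}(M^s(\calL)),
\]
and there is a commutative diagram
\[
\begin{CD}
U^s(\calL') @>>> U^s(\calL')/G\\
@V{\psi}VV @VVV\\
M^s(\calL) @>>> M^s(\calL)/G
\end{CD}
\]
in which both quotients are geometric and projective.
\end{corollary}
\begin{proof}
The group acts on $\frX$ preserving the boundary, and $\psi$ is equivariant. Since $G$ is connected, the edge functions $m$, $\nu$ and $w$ are invariant. So $\calO(-E)$ is linearized, and it is $\psi$-ample by Theorem 0.1. By the Hilbert--Mumford criterion, stability and semistability can be tested on the reduced irreducible components of $U$, which $G$ preserves. Apply Theorem \ref{t:hu} to each component and its image.
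\end{proof}

\end{document}
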